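\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\usepackage{mathtools}
\usepackage{tikz}
\hideLIPIcs
\nolinenumbers

\title{Restless Temporal Paths Above the Temporal Distance: A Short Proof by Shifting}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Restless Temporal Paths by Shifting}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Fixed parameter tractability}
\keywords{temporal graphs, above-lower-bound parameterization, shifting, algebraic sieving}

\newcommand{\SRTP}{\textsc{Short Restless Temporal Path}}
\newcommand{\TG}{\mathcal G}
\newcommand{\FF}{\mathbb F}
\newcommand{\yes}{\emph{yes}}
\newcommand{\no}{\emph{no}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\begin{document}
\maketitle

\begin{abstract}
A temporal path is $\delta$-restless if it never waits more than $\delta$ time steps at an
intermediate vertex. Zschoche [STACS 2023] proved that randomized $4^{k-d}\abs{\TG}^{O(1)}$ time
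suffices to decide whether a temporal graph $\TG$ has a $\delta$-restless temporal $s$-$z$~path of
length at most~$k$, where $d$ is the length of a shortest temporal $s$-$z$~path. We give a short,
self-contained proof of this theorem. We cut the range of temporal distances to~$z$ into bands of
width $k-d+1$. For one of the $k-d+1$ possible offsets, a given solution passes through the bands in
order and has at most $2(k-d)+1$ vertices in each. It is then detected by a single algebraic sieve
that reuses its labels from band to band. The simplification also reduces the factor $\abs{\TG}^3$ in
the running time to $\abs{\TG}\log\abs{\TG}$.
\end{abstract}

\section{Introduction}

Consider a disease whose carriers are contagious for $\delta$ days and immune afterwards. A chain of
infections must follow the contacts between people in chronological order, it cannot pause for more
than $\delta$ days, and it cannot return to anybody~\cite{Holme16}. Restless temporal paths express
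these three constraints.

A \emph{temporal graph} $\TG=(V,(E_t)_{t=1}^{\tau})$ has one set $E_t$ of undirected edges for each
time step~$t$. A \emph{temporal $v_0$-$v_m$~walk} of length $m$ is a sequence
$((\{v_{i-1},v_i\},t_i))_{i=1}^m$ with $\{v_{i-1},v_i\}\in E_{t_i}$ and $t_1\le\dots\le t_m$. It is a
\emph{temporal path} if $v_0,\dots,v_m$ are distinct, and it is \emph{$\delta$-restless} if
$t_{i+1}\le t_i+\delta$ for $1\le i<m$. We study the following problem.

\begin{center}
\begin{minipage}{0.95\linewidth}
\SRTP
\begin{description}
\item[Input:] A temporal graph $\TG$, distinct vertices $s$ and $z$, and positive integers $\delta$
and~$k$.
\item[Question:] Does $\TG$ contain a $\delta$-restless temporal $s$-$z$~path with at most $k$ edges?
\end{description}
\end{minipage}
\end{center}

Casteigts et~al.~\cite{CHMZ21} proved that the problem is NP-hard, but fixed-parameter tractable
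in~$k$. Thejaswi et~al.~\cite{TLG25} solved it in randomized $2^k\abs{\TG}^{O(1)}$ time. No solution
is shorter than the \emph{temporal distance}~$d$, the length of a shortest temporal $s$-$z$~path with
unrestricted waiting. Zschoche~\cite{Zschoche23} showed that only the excess $\ell:=k-d$ has to appear
in the exponent: his algorithm has one-sided error at most~$p$ and running time
\begin{equation}\label{eq:old}
O\bigl(4^{\ell}\,\ell^2\,\abs{\TG}^3\,\delta\,\log(k/(p\ell))\bigr).
\end{equation}
His proof, the only one we are aware of, splits a solution at vertices called distance separators and
shows that these occur frequently. The algorithm builds a temporal subgraph for each candidate pair
of consecutive separators, searches it with the algorithm of Thejaswi et~al., and joins the pieces by
dynamic programming.

\subparagraph{Our contributions.}
We give a simpler proof of Zschoche's theorem. The new idea is to fix all cuts before the search
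begins, at equally spaced distances from~$z$. A pigeonhole argument shows that one of $\ell+1$ offsets
works (\cref{lem:bands}). The solution then need not be split into pieces at all, and the whole
problem becomes a test of whether one of $\ell+1$ polynomials is nonzero. The separators, the
subgraphs, the calls to a path-finding subroutine, and the accounting for their errors all disappear.
Apart from breadth-first search, the proof relies only on the Schwartz--Zippel lemma and on arithmetic
in a finite field. It also gives a better running time, namely
$O(4^\ell(\ell+1)^3\abs{\TG}\,\delta\log\abs{\TG}\log(1/p))$.

Several ingredients are borrowed. From Zschoche~\cite{Zschoche23} we take the time-dependent distance
to~$z$, the way to compute it, and the insight that its monotonicity in time keeps different parts of
a walk disjoint. Trying all offsets of a periodic cut is Baker's shifting technique~\cite{Baker94}.
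Cancelling walks by exchanging two labels is the sieve of Bj\"orklund et~al.~\cite{BHKK17} (see
also~\cite[Chapter~10]{Cygan15}), which builds on work of Koutis~\cite{Koutis08} and
Williams~\cite{Williams09}. Thejaswi et~al.~\cite{TLG25} brought such sieves to restless paths. We
prove everything that we need from these works.

\subparagraph{Further related work.}
The static counterpart of our problem asks for an $s$-$z$~path that is exactly $\ell$ edges longer
than a shortest one. Bez\'akov\'a et~al.~\cite{BCDF19} reduced it to finding paths of length at most
$2\ell+1$, by cutting at breadth-first layers that the solution visits only once. Akmal
et~al.~\cite{AVWX23} obtained shorter pieces in undirected graphs by cutting at a boundary between
layers that the solution never crosses backwards. Our cuts have this property too, but theirs are
located one at a time by a dynamic program. Harada and Terao~\cite{HT26} recently used periodically
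spaced layers to simplify algorithms for replacement paths.

In temporal graphs, restless \emph{walks} can be found in polynomial time~\cite{BHNN20}, and Cauvi and
Viennot~\cite{CV25} studied restless paths parameterized by vertex-interval-membership-width.

\section{Preliminaries}

We write $[a,b]$ for the set of integers from $a$ to $b$, $[b]$ for $[1,b]$, and $\log x$ for
$\lceil\log_2x\rceil$. Running times refer to the word RAM.

\subparagraph{Temporal graphs.}
As in~\cite{Zschoche23}, the size of $\TG$ is $\abs{\TG}:=\abs V+\sum_{t=1}^\tau\max\{1,\abs{E_t}\}$.
A \emph{time-edge} is a pair $(e,t)$ with $e\in E_t$. We call $(v,t)$ an \emph{appearance} of the
vertex $v$ if some edge of $E_t$ contains~$v$. There are at most $2\abs\TG$ appearances. Removing
closed subwalks turns a temporal walk into a temporal path, so $d$ is also the length of a shortest
temporal $s$-$z$~walk.

\subparagraph{Polynomials.}
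The Schwartz--Zippel lemma~\cite{Schwartz80,Zippel79} states that a nonzero polynomial of total degree
at most $D$ over a finite field $\FF$ vanishes at a uniformly random point with probability at most
$D/\abs\FF$. We take $\FF:=\FF_2[X]/(X^{n}+X^{n/2}+1)$, where $n$ is the least number of the form
$2\cdot3^j$ with $2^n\ge4(k+1)$. This trinomial is irreducible~\cite[Theorem~1.1.28]{vanLint99}.
Hence $\FF$ is a field of characteristic two with at least $4(k+1)$ elements, and an operation in
$\FF$ takes $O(\log(k+1))$ time by shifting and adding.

\section{The Algorithm}

This section proves the following theorem, whose last sentence is the main result
of~\cite{Zschoche23}.

\begin{theorem}\label{thm:main}
For every $0<p<1$, there is a randomized algorithm for \SRTP{} that rejects every \no-instance,
accepts every \yes-instance with probability at least $1-p$, and runs in
\[
O\bigl(4^\ell\,(\ell+1)^3\,\abs{\TG}\,\delta\,\log\abs{\TG}\,\log(1/p)\bigr)
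\]
time, where $d$ is the temporal distance from $s$ to $z$ and $\ell:=k-d\ge0$. For $\ell\ge1$, its
running time is also bounded by~\eqref{eq:old}.
\end{theorem}

We introduce the bands in \cref{sec:bands}, define and evaluate the polynomials in \cref{sec:table},
and complete the proof in \cref{sec:final}. Throughout, we fix an instance $(\TG,s,z,\delta,k)$ with
$k=d+\ell$ and $\ell\ge0$.

\subsection{Bands Based on Temporal Distances}\label{sec:bands}

The \emph{height} $h(v,t)$ is the length of a shortest temporal $v$-$z$~walk that uses no time step
before~$t$, or $\infty$ if there is none. Waiting is unrestricted here. By definition, $h(z,t)=0$,
$h(s,t)\ge d$, and
\begin{align}
h(v,t')&\le h(v,t) &&\text{if } t'\le t, \label{eq:time}\\
h(u,t)&\le h(v,t)+1 &&\text{if } \{u,v\}\in E_t. \label{eq:edge}
\end{align}

For two appearances, we write $(u,t')\to(v,t)$, and call this a \emph{step}, if $\{u,v\}\in E_t$ and
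$t'\le t\le t'+\delta$. A \emph{route} is a sequence $a_0\to a_1\to\dots\to a_m$ of appearances
$a_i=(v_i,t_i)$ such that $v_0=s$ and $i+h(a_i)\le k$ for all $i\in[0,m]$. In particular, $m\le k$.
The route is \emph{complete} if $v_m=z$, and \emph{simple} if $v_0,\dots,v_m$ are distinct.

\emph{The instance is a \yes-instance if and only if it has a simple complete route.} Indeed, the
time-edges $(\{v_{i-1},v_i\},t_i)$ of such a route form a solution. Conversely, a solution of length
$m\le k$ becomes such a route by setting $t_0:=t_1$, because its last $m-i$ time-edges show that
$h(a_i)\le m-i$.

By \eqref{eq:time} and \eqref{eq:edge}, a step lowers the height by at most one. So every route
satisfies
\begin{equation}\label{eq:slack}
d\;\le\;h(a_0)\;\le\;1+h(a_1)\;\le\;2+h(a_2)\;\le\;\dots\;\le\;m+h(a_m)\;\le\;d+\ell .
\end{equation}

Given an \emph{offset} $r\in[0,\ell]$, the \emph{band} of an appearance $a$ of finite height is
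\[
\beta_r(a):=\left\lfloor\frac{h(a)+r}{\ell+1}\right\rfloor .
\]
A route is \emph{$r$-descending} if $\beta_r(a_0)\ge\dots\ge\beta_r(a_m)$; see \cref{fig:bands}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=0.75,yscale=0.4]
\fill[gray!20] (-0.5,5.5) rectangle (12.5,9.5);
\fill[gray!20] (-0.5,-0.5) rectangle (12.5,1.5);
\draw[->] (-0.5,-0.5) -- (13,-0.5) node[right] {$i$};
\draw[->] (-0.5,-0.5) -- (-0.5,10.2) node[above] {$h(a_i)$};
\foreach \py in {0,2,6,9} {\node[left] at (-0.5,\py) {\scriptsize $\py$};}
\foreach \px in {0,3,6,9,12} {\node[below] at (\px,-0.5) {\scriptsize $\px$};}
\node[right] at (12.6,7.5) {\small band 2};
\node[right] at (12.6,3.5) {\small band 1};
\node[right] at (12.6,0.8) {\small band 0};
\draw[thick] (0,9) -- (3,6) -- (4,8) -- (12,0);
\foreach \px/\py/\lab in {0/9/1,1/8/2,2/7/3,3/6/4,4/8/5,5/7/6,6/6/7,7/5/1,8/4/2,9/3/3,10/2/4,11/1/1,12/0/2}
  {\node[circle,draw,fill=white,inner sep=1pt] at (\px,\py) {\scriptsize \lab};}
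\end{tikzpicture}
\caption{The heights along a route with $d=9$ and $\ell=3$, and the bands for $r=2$. The climb from
height $6$ to height $8$ rules out the offsets $0$ and $1$. The circled numbers form a labelling in
the sense of \cref{sec:table}.}
\label{fig:bands}
\end{figure}

\begin{lemma}\label{lem:bands}
Every route $(a_0,\dots,a_m)$ has the following properties.
\begin{enumerate}[(i)]
\item It is $r$-descending for some $r\in[0,\ell]$.
\item For every $r$, each band contains $a_i$ for at most $2\ell+1$ indices $i$.
\item If it is $r$-descending and $v_i=v_j$, then $\beta_r(a_i)=\beta_r(a_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:slack}, the quantity $i+h(a_i)$ never decreases and grows by at most $\ell$ in total.
Hence the steps that raise the height raise it by at most $\ell$ units in total. Each unit, say from
$q-1$ to $q$, crosses into a higher band for exactly one offset, namely $r\equiv-q\pmod{\ell+1}$. So
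for one of the $\ell+1$ offsets, no step enters a higher band.

(ii) The heights in a band lie in an interval $[q,q+\ell]$. If $h(a_i)$ is in this interval, then
\eqref{eq:slack} gives $i\in[d-q-\ell,\,d-q+\ell]$.

(iii) Let $i<j$. Then $t_i\le t_j$, so $\beta_r(a_i)\le\beta_r(a_j)$ by \eqref{eq:time}. The reverse
inequality holds because the route is $r$-descending.
\end{proof}

\subsection{The Polynomial and Its Dynamic Programming Table}\label{sec:table}

By \cref{lem:bands}, it suffices to exclude repeated vertices within each band, and $2\ell+1$ labels
are enough for this. Fix an offset $r$ and let $C:=[2\ell+1]$. A \emph{labelling} of an
$r$-descending route $(a_0,\dots,a_m)$ is a sequence $c_0,\dots,c_m\in C$ such that $c_i\ne c_j$
whenever $i\ne j$ and $\beta_r(a_i)=\beta_r(a_j)$. The \emph{monomial} of the labelled route is
\[
\prod_{i=0}^m x_{i,a_i}\,y_{v_i,c_i},
\]
where the $x_{i,a}$ and $y_{v,c}$ are variables. Note that $y_{v,c}$ depends on the vertex~$v$ but not
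on the time. Let $F_r$ be the sum, over $\FF$, of the monomials of all labelled complete
$r$-descending routes. Its degree is at most $2(k+1)$.

\begin{lemma}\label{lem:sieve}
The instance is a \yes-instance if and only if $F_r\ne0$ for some $r\in[0,\ell]$.
\end{lemma}

\begin{proof}
Consider a \no-instance, an offset $r$, and a complete $r$-descending route. The route is not simple,
so we can fix $i<j$ with $v_i=v_j$. By \cref{lem:bands}(iii), $a_i$ and $a_j$ lie in the same band.
Hence every labelling has $c_i\ne c_j$, and exchanging $c_i$ and $c_j$ gives a different labelling
with the same monomial. This pairs up the labellings of the route, and each pair cancels in
characteristic two. Thus $F_r=0$.

A \yes-instance has a simple complete route. By \cref{lem:bands}(i) it is $r$-descending for some~$r$,
and by \cref{lem:bands}(ii) it has a labelling. No other labelled route has the same monomial: the
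$x$-variables determine the route, and since its vertices are distinct, the $y$-variables determine
the labelling. Thus $F_r\ne0$.
\end{proof}

To evaluate $F_r$, we only need to remember the labels used in the current band. Call a pair $(i,a)$
of an integer $i\ge0$ and an appearance $a$ \emph{admissible} if $d\le i+h(a)\le k$. By
\eqref{eq:slack}, all pairs $(i,a_i)$ on a route are admissible.

\begin{lemma}\label{lem:eval}
Given the heights and the steps, $F_r$ can be evaluated at any point in the time needed for
$O(4^\ell(\ell+1)^2\abs\TG\delta)$ operations in $\FF$.
\end{lemma}

\begin{proof}
For $\emptyset\ne S\subseteq C$, let $T[i,a,S]$ be the sum of the monomials of all labelled
$r$-descending routes $(a_0,\dots,a_i)$ with $a_i=a$ whose set of labels in the band of $a$ is~$S$.
This is zero unless $(i,a)$ is admissible, and $F_r$ is the sum of all entries in which $a$ is an
appearance of~$z$.

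Let $(i,a)$ be admissible, with $a=(v,t)$. If $i=0$, then the entry is $x_{0,a}\,y_{s,c}$ when $v=s$
and $S=\{c\}$, and zero otherwise. If $i\ge1$, then
\[
T[i,a,S]=
\begin{dcases}
x_{i,a}\,y_{v,c}\sum_{\substack{a'\to a\\ \beta_r(a')>\beta_r(a)}}\ \sum_{\emptyset\ne S'\subseteq C}T[i-1,a',S']
 & \text{if } S=\{c\},\\
x_{i,a}\sum_{c\in S}y_{v,c}\sum_{\substack{a'\to a\\ \beta_r(a')=\beta_r(a)}}T[i-1,a',S\setminus\{c\}]
 & \text{if } \abs S\ge2.
\end{dcases}
\]
To see this, note that the appearances in the last band of an $r$-descending route are exactly the
last $\abs S$ ones. If $\abs S=1$, then $a$ is the first appearance in its band, and the earlier labels
are unconstrained by~$c$. If $\abs S\ge2$, then $a$ follows an appearance $a'$ in the same band, and
the labels used there before $a$ are those of $S$ other than the label $c$ of~$a$.

We fill the table for the admissible pairs in order of increasing~$i$. There are at most
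$2(\delta+1)\abs\TG$ steps $a'\to a$, since a step is determined by a time-edge, its direction, and a
waiting time. For each step, at most $\ell+1$ values of $i$ make $(i,a)$ admissible, and each of them
accounts for $O(\abs C\,2^{\abs C})=O((\ell+1)4^\ell)$ operations.
\end{proof}

\subsection{Assembling the Algorithm}\label{sec:final}

\begin{proof}[Proof of \cref{thm:main}]
We first list the appearances of each vertex in chronological order, which takes $O(\abs\TG)$ time,
and from these lists obtain all steps in $O(\abs\TG\delta)$ time. To compute the heights, form a
digraph on the appearances. Each time-edge $(\{u,v\},t)$ gives arcs of weight one between $(u,t)$ and
$(v,t)$ in both directions, and each appearance has an arc of weight zero to the next appearance of
the same vertex. Following arcs means traversing time-edges and waiting, so $h(a)$ is the distance
from $a$ to the set of appearances of~$z$. A backward breadth-first search for $0/1$ weights finds all
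heights in $O(\abs\TG)$ time. The least height of an appearance of $s$ is~$d$.

If $d>k$, we answer \no. Otherwise we replace $k$ by $\min\{k,\abs V\}$, which preserves the answer
and does not increase~$\ell$. We then perform $\log(1/p)$ independent rounds. In each round we assign
uniformly random elements of $\FF$ to the variables $y_{v,c}$ and to the variables $x_{i,a}$ with
$(i,a)$ admissible, and we evaluate $F_0,\dots,F_\ell$. We answer \yes{} if and only if some value is
nonzero.

By \cref{lem:sieve}, a \no-instance is always rejected, while a \yes-instance has some $F_r\ne0$. In
the latter case the Schwartz--Zippel lemma shows that a round fails with probability at most
$2(k+1)/\abs\FF\le1/2$. So all rounds fail with probability at most~$p$.

There are $(\ell+1)\log(1/p)$ evaluations, and a field operation takes $O(\log\abs\TG)$ time.
\Cref{lem:eval} thus gives the first time bound. After the replacement of $k$ we have
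$(\ell+1)\log\abs\TG\le\abs\TG^2$, so the time is also $O(4^\ell(\ell+1)^2\abs\TG^3\delta\log(1/p))$.
This expression is increasing in~$\ell$, so it is valid for the original $\ell$ as well. As $k\ge\ell$,
it is bounded by \eqref{eq:old} whenever $\ell\ge1$.
\end{proof}

\section{Conclusion}

The tractability of \SRTP{} above the temporal distance rests on two monotonicity properties. The
band of a vertex can only rise with time, and for a suitable offset the band along a solution can only
fall. A walk that never enters a higher band can therefore repeat a vertex only within one band, where
it has at most $2\ell+1$ vertices and a standard sieve applies.

We close with three questions.
\begin{itemize}
\item Can the base $4$ be lowered to $2$, the base known for the parameter~$k$? \Cref{fig:bands}
suggests that narrower bands alone will not achieve this, since a single climb can create an overlap
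of almost $2\ell$ vertices.
\item Our table takes space exponential in~$\ell$. Does a polynomial-space sieve attain the same
running time?
\item \Cref{lem:bands} uses nothing about the distance beyond its boundary values and the inequalities
\eqref{eq:time} and \eqref{eq:edge}. For which other constrained temporal path problems does it give
algorithms parameterized above the temporal distance?
\end{itemize}

\begin{thebibliography}{10}

\bibitem{AVWX23}
Shyan Akmal, Virginia Vassilevska~Williams, Ryan Williams, and Zixuan Xu.
\newblock Faster detours in undirected graphs.
\newblock In {\em Proceedings of ESA}, 2023. arXiv:2307.01781.

\bibitem{Baker94}
Brenda~S. Baker.
\newblock Approximation algorithms for {NP}-complete problems on planar graphs.
\newblock {\em Journal of the ACM}, 41(1):153--180, 1994.

\bibitem{BHNN20}
Matthias Bentert, Anne-Sophie Himmel, Andr\'e Nichterlein, and Rolf Niedermeier.
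\newblock Efficient computation of optimal temporal walks under waiting-time constraints.
\newblock {\em Applied Network Science}, 5, 2020.

\bibitem{BCDF19}
Ivona Bez\'akov\'a, Radu Curticapean, Holger Dell, and Fedor~V. Fomin.
\newblock Finding detours is fixed-parameter tractable.
\newblock {\em SIAM Journal on Discrete Mathematics}, 33(4):2326--2345, 2019.

\bibitem{BHKK17}
Andreas Bj\"orklund, Thore Husfeldt, Petteri Kaski, and Mikko Koivisto.
\newblock Narrow sieves for parameterized paths and packings.
\newblock {\em Journal of Computer and System Sciences}, 87:119--139, 2017.

\bibitem{CHMZ21}
Arnaud Casteigts, Anne-Sophie Himmel, Hendrik Molter, and Philipp Zschoche.
\newblock Finding temporal paths under waiting time constraints.
\newblock {\em Algorithmica}, 83(9):2754--2802, 2021.

\bibitem{CV25}
Justine Cauvi and Laurent Viennot.
\newblock Parameterized restless temporal path.
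\newblock arXiv:2507.05760, 2025.

\bibitem{Cygan15}
Marek Cygan, Fedor~V. Fomin, {\L}ukasz Kowalik, Daniel Lokshtanov, D\'aniel Marx, Marcin Pilipczuk,
Micha{\l} Pilipczuk, and Saket Saurabh.
\newblock {\em Parameterized Algorithms}.
\newblock Springer, 2015.

\bibitem{HT26}
Kaito Harada and Tatsuya Terao.
\newblock Simplified and faster algorithms for the directed single/dual-failure replacement paths via
modulo-layer hitting sets.
\newblock arXiv:2610.24817, 2026.

\bibitem{Holme16}
Petter Holme.
\newblock Temporal network structures controlling disease spreading.
\newblock {\em Physical Review E}, 94(2):022305, 2016.

\bibitem{Koutis08}
Ioannis Koutis.
\newblock Faster algebraic algorithms for path and packing problems.
\newblock In {\em Proceedings of ICALP}, pages 575--586, 2008.

\bibitem{Schwartz80}
Jacob~T. Schwartz.
\newblock Fast probabilistic algorithms for verification of polynomial identities.
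\newblock {\em Journal of the ACM}, 27(4):701--717, 1980.

\bibitem{TLG25}
Suhas Thejaswi, Juho Lauri, and Aristides Gionis.
\newblock Restless reachability problems in temporal graphs.
\newblock {\em Knowledge and Information Systems}, 2025. arXiv:2010.08423.

\bibitem{vanLint99}
Jacobus~H. van Lint.
\newblock {\em Introduction to Coding Theory}.
\newblock Springer, 3rd edition, 1999.

\bibitem{Williams09}
Ryan Williams.
\newblock Finding paths of length $k$ in $O^*(2^k)$ time.
\newblock {\em Information Processing Letters}, 109(6):315--318, 2009.

\bibitem{Zippel79}
Richard Zippel.
\newblock Probabilistic algorithms for sparse polynomials.
\newblock In {\em Proceedings of EUROSAM}, pages 216--226, 1979.

\bibitem{Zschoche23}
Philipp Zschoche.
\newblock Restless temporal path parameterized above lower bounds.
\newblock In {\em Proceedings of STACS}, volume 254 of {\em LIPIcs}, pages 55:1--55:16, 2023.
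\newblock The bound~\eqref{eq:old} is quoted from Theorem~1 of arXiv:2203.15862.

\end{thebibliography}

\end{document}
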